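\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ulthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ulrem}{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\Hbc}{\mathsf{H}_{\bc}}
\newcommand{\rH}{\overline{\mathsf{H}}}
\newcommand{\rHbc}{\overline{\mathsf{H}}_{\bc}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frS}{\mathfrak{S}}
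\newcommand{\calR}{\mathcal{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}

\title[Cherednik characters and wreath Macdonald polynomials]
{Cherednik Characters and Wreath Macdonald Polynomials at $q=t$:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mathi\"a and Thiel \cite{MT} proved that, at generic parameters, the graded characters of the simple modules of the restricted rational Cherednik algebra of $C_\ell\wr\frS_n$ are specializations of Haiman's wreath Macdonald polynomials. We give a short proof starting from the defining relations of the algebra. It rests on one argument with a derivation and one with traces, and it needs neither the geometry of Calogero--Moser spaces nor calculations with symmetric functions.
\end{abstract}

\maketitle

\section*{Introduction}

Macdonald introduced his two-parameter symmetric functions in 1988 (see \cite[Ch.~VI]{Mac}), and Haiman \cite{Hai01} showed in 2001 that their transformed versions $H_\lambda(x;q,t)$ are bigraded characters of the symmetric group. Soon afterwards, Gordon \cite[Thm.~6.4]{Gor} found the specialization $H_\lambda(x;t,t^{-1})$, which is the case $q=t$ in Macdonald's normalization, in a different place. Up to a power of $t$, it is the graded character of a simple module of the restricted rational Cherednik algebra of $\frS_n$. This algebra is a finite-dimensional quotient of an algebra of Etingof and Ginzburg \cite{EG}.

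Both sides of Gordon's identity make sense for the wreath product $W=C_\ell\wr\frS_n$. The restricted algebra $\rHbc$ depends on a parameter $\bc$ and has a graded simple module $L(\blambda)$ for each $\ell$-multipartition $\blambda$ of $n$. The wreath Macdonald polynomials $H_{\blambda}(x;q,t)$ were proposed by Haiman \cite{Hai03} and constructed by Bezrukavnikov and Finkelberg \cite{BF}. The main theorem of Mathi\"a and Thiel \cite{MT} says that the identity persists. We reprove it as Theorem~\ref{thm:main}.

\begin{ulthm}[Mathi\"a--Thiel]
Suppose that $\bc$ is generic. For every $\ell$-multipartition $\blambda$ of $n$, and whichever $\ell$-core is used to define $H_{\blambda}$,
\[
\ch L(\blambda)=t^{b(\blambda^*)}\,H_{\blambda}(x;t,t^{-1})\;.
\]
\end{ulthm}

The proof in \cite{MT} has two parts. The first imports the structure of the simple and standard modules from the generic smoothness of the Calogero--Moser space, which is proved in \cite[Cor.~1.14]{EG} by identifying that space with a quiver variety, and from \cite[Sec.~5]{Gor}. The second is a calculation with multisymmetric functions and fake degrees, whose outcome is compared with a plethystic description of $H_{\blambda}$ due to Wen \cite{Wen}.

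The shortest alternative we can assemble from the literature starts with Martino's determination of the blocks by Dunkl--Opdam operators and Jucys--Murphy elements \cite[Thm.~5.5]{Mar}. It continues with the theorem that a simple module which is alone in its block affords the regular representation (see \cite[Lem.~5.7.1]{Bel12}). It ends by dividing the character of a standard module by a polynomial, as in \cite[5.6]{Gor} and \cite[Lem.~3.3]{Bel09}.

We keep this last step and replace everything before it by two lemmas, both proved in full below. Let $e$ be the averaging idempotent of $W$.
\begin{itemize}
\item The spherical subalgebra $e\Hbc e$ is commutative, because a derivation in characteristic zero extends uniquely across an algebraic extension.
\item If the parameters are indeterminates, then $e$ kills no simple module, because commutators have trace zero.
\end{itemize}
So the generic restricted algebra is Morita equivalent to a commutative algebra. It follows that $\ch L(\blambda)$ is proportional to the character of $\bbC[\frh]\otimes\blambda$. Haiman's definition says the same of $H_{\blambda}(x;t,t^{-1})$, and the trivial representation fixes the ratio. About Cherednik algebras we assume only the foundational facts (F1)--(F3) of Section~\ref{sec:rrca}, which hold for all reflection groups and all parameters.

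The statements of the two lemmas are not new, and their proofs have predecessors. Commutativity is \cite[Thm.~1.6]{EG}; our argument is an easy instance of the principle that a filtered PI deformation of a commutative domain in characteristic zero is commutative \cite{Eti}. Taking traces of the defining relations goes back to \cite[Sec.~16]{EG}, where it settles the case of $\frS_n$. Bellamy \cite[Sec.~4]{Bel09} treated the group $G_4$ in this way, using genericity to separate the conjugacy classes of reflections. We carry out that method for all wreath products. Our contribution is the resulting direct route to the theorem.

\begin{ulrem}
Griffeth \cite{Gri} has recently constructed a second grading on $L(\lambda)$ for the symmetric group and deduced the $n!$ theorem from it. The present paper concerns only the first grading. In particular, it does not reprove the existence of the two-variable polynomials $H_{\blambda}(x;q,t)$, which the statement of the theorem presupposes.
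\end{ulrem}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Review of wreath Macdonald polynomials}

This section fixes notation for the group and its characters and recalls Haiman's definition.

\subsection{Wreath products and multipartitions}

Fix integers $\ell,n\geq1$ and a primitive $\ell$-th root of unity $\zeta$. Let $y_1,\dots,y_n$ be a basis of $\frh=\bbC^n$ and $x_1,\dots,x_n$ the dual basis of $\frh^*$, so that $\bbC[\frh]=\bbC[x_1,\dots,x_n]$. We realize $W=C_\ell\wr\frS_n$ as the group of monomial matrices whose nonzero entries are powers of $\zeta$. Define $g_i\in W$ and, for $i\neq j$, $s_{ij}^{(k)}\in W$ by
\[
g_i(x_i)=\zeta x_i\;,\qquad s_{ij}^{(k)}(x_i)=\zeta^kx_j\;,\qquad s_{ij}^{(k)}(x_j)=\zeta^{-k}x_i\;,
\]
the other variables being fixed. The conjugacy classes of reflections are the sets $\{g_1^k,\dots,g_n^k\}$ for $0<k<\ell$ and, if $n\geq2$, the set of all $s_{ij}^{(k)}$.

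A \emph{cycle} of $w\in W$ is a cycle of its underlying permutation. We call it \emph{twisted} if the product of the matrix entries of $w$ along it is different from $1$. An element without twisted cycles is conjugate, by a diagonal matrix, to its underlying permutation.

The irreducible representations of $W$ are labelled by the $\ell$-multipartitions $\blambda=(\lambda^{(0)},\dots,\lambda^{(\ell-1)})$ of $n$. Put $n_j=|\lambda^{(j)}|$. The representation $\blambda$ is induced from $\prod_j C_\ell\wr\frS_{n_j}$, whose $j$-th factor acts on the Specht module of $\lambda^{(j)}$ with each of its $g_i$ acting by $\zeta^j$. The dual representation is $\blambda^*=(\lambda^{(0)},\lambda^{(\ell-1)},\dots,\lambda^{(1)})$. Put
\[
b(\blambda)=\sum_j\bigl(j\,n_j+\ell\, b(\lambda^{(j)})\bigr)\;,\qquad\text{where } b(\mu)=\sum_i(i-1)\mu_i\;.
\]
It is classical that $b(\blambda)$ is the least degree in which $\blambda$ occurs in $\bbC[\frh]$ (see \cite[Thm.~5.3]{Ste}). Indeed, Frobenius reciprocity reduces this to locating the Specht module of $\lambda^{(j)}$ in $(x_1\cdots x_{n_j})^j\,\bbC[x_1^\ell,\dots,x_{n_j}^\ell]$, and the Specht module of a partition $\mu$ first occurs in the polynomial ring in degree $b(\mu)$.

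\subsection{Graded characters}

Let $\calR$ be the character ring of $W$, with multiplication given by the tensor product. For $F\in\calR$, possibly after extending scalars, let $\langle F,\one\rangle$ be the coefficient of the trivial character. A graded $W$-module $N$ has the graded character $[N]=\sum_it^i[N_i]$. The Frobenius character map $\ch$ is the linear isomorphism sending $[\blambda]$ to the product of Schur functions $\prod_js_{\lambda^{(j)}}[X^{(j)}]$. We use it to regard multisymmetric functions of degree $n$ as characters, and we omit the argument $x$.

Set
\[
S=\bigl[\bbC[\frh]\bigr]\;,\qquad E(t)=\sum_{i=0}^n(-t)^i\,[\wedge^i\frh^*]\;.
\]
The values of $E(t)$ and $S$ at $w$ are $\det_{\frh^*}(1-tw)$ and its inverse. Also, $\bbC[\frh]$ is free over its invariants, which have fundamental degrees $\ell,2\ell,\dots,n\ell$. Writing $\bbC[\frh]_W$ for the coinvariant algebra, we therefore have
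\begin{equation}\label{eq:S}
S\cdot E(t)=1\;,\qquad \bigl[\bbC[\frh]_W\bigr]=S\cdot\prod_{k=1}^n(1-t^{k\ell})
\end{equation}
in $\bbQ(t)\otimes\calR$. Finally, put
\[
m_{\blambda}(t)=\langle S\cdot[\blambda],\one\rangle\in\bbQ(t)\;.
\]
This is the graded multiplicity of $\blambda^*$ in $\bbC[\frh]$. So it is nonzero, and its order of vanishing at $t=0$ is $b(\blambda^*)$.

\subsection{Haiman's definition}

Fix an $\ell$-core. Taking $\ell$-quotients identifies the $\ell$-multipartitions of $n$ with the partitions of a suitable size having that core. Let $\preceq$ be the order obtained from the dominance order in this way. We will only use that it is a partial order.

\begin{defn}[{\cite[Conj.~7.2.19]{Hai03}}]\label{defn:H}
The \emph{wreath Macdonald polynomial} $H_{\blambda}(q,t)\in\bbQ(q,t)\otimes\calR$ is characterized by the following conditions.
\begin{enumerate}[label=(\roman*)]
\item $E(q)\cdot H_{\blambda}(q,t)$ is a linear combination of the $[\bmu]$ with $\bmu\succeq\blambda$.
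\item $E(t^{-1})\cdot H_{\blambda}(q,t)$ is a linear combination of the $[\bmu]$ with $\bmu\preceq\blambda$.
\item $\langle H_{\blambda}(q,t),\one\rangle=1$.
\end{enumerate}
\end{defn}

Such elements exist by \cite{BF}. As in \cite[Sec.~1]{Wen}, the reflection representation entering (i) and (ii) is $\frh^*$. Remark~\ref{rem:product} shows that our conventions match those of \cite{MT}.

\section{Restricted rational Cherednik algebras}\label{sec:rrca}

\subsection{The algebras and their standard modules}

Let $K\supseteq\bbC$ be a field and $\bc$ a conjugation-invariant $K$-valued function on the reflections of $W$. The \emph{rational Cherednik algebra} $\Hbc$ (with its quantization parameter set to zero) is the quotient of $K\otimes T(\frh\oplus\frh^*)\rtimes W$ by the relations $[x,x']=[y,y']=0$ and
\begin{equation}\label{eq:rel}
[y,x]=\sum_{s}\bc(s)\,\langle y,x-s(x)\rangle\,s
\end{equation}
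for $x,x'\in\frh^*$ and $y,y'\in\frh$. The sum runs over all reflections. Our $\bc(s)$ differs from that of \cite{MT} by a nonzero constant depending only on the class of $s$, which has no effect on genericity. The algebra is graded by $\deg x_i=1$, $\deg y_i=-1$ and $\deg W=0$.

We use three basic facts; see \cite{Thi} for an account over general base fields.
\begin{enumerate}[label=(F\arabic*)]
\item If $\Hbc$ is filtered by total degree in the $x_i$ and $y_i$, then $\gr\Hbc=K[\frh\oplus\frh^*]\rtimes W$ \cite[Thm.~1.3]{EG}.
\item The subalgebras $K[\frh]^W$ and $K[\frh^*]^W$ are central \cite[Prop.~4.15]{EG}.
\end{enumerate}
The \emph{restricted} algebra $\rHbc$ is the quotient of $\Hbc$ by the ideal generated by the elements of these two subalgebras without constant term. It is finite-dimensional. The \emph{standard module} $M(\blambda)$ is the $\rHbc$-module induced from $\blambda$, placed in degree zero and killed by the $y_i$. As a graded $W$-module it is $K[\frh]_W\otimes\blambda$.
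\begin{enumerate}[label=(F\arabic*),start=3]
\item The module $M(\blambda)$ has a simple head $L(\blambda)$, which is graded and has degree zero part $\blambda$. The $L(\blambda)$ are pairwise nonisomorphic and exhaust the simple $\rHbc$-modules, and their shifts exhaust the graded simple modules \cite[Prop.~4.3]{Gor}.
\end{enumerate}

\subsection{Generic parameters}

By (F3), the blocks of $\rHbc$ partition $\Irr(W)$. Let $\bC$ be the parameter whose values on the conjugacy classes of reflections are independent indeterminates. Write $\sfH$ and $\rH$ for the corresponding algebras over $K=\bbC(\bC)$.

\begin{defn}\label{defn:generic}
A complex parameter $\bc$ is \emph{generic} if $\rHbc$ and $\rH$ define the same partition of $\Irr(W)$.
\end{defn}

These are the block-generic parameters of \cite[Sec.~2.3]{MT}. As recalled there, they form the complement of an explicit finite hyperplane arrangement, and for our groups they are the same as the decomposition-generic parameters. We need only the definition.

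\section{The character formula}

\subsection{Invariants and composition factors}

Let $e=|W|^{-1}\sum_{w\in W}w$. The following proposition contains all the representation theory needed for the main theorem.

\begin{prop}\label{prop:key}
Let $\bc$ be a complex parameter.
\begin{enumerate}[label=(\roman*)]
\item We have $\dim eL(\blambda)\leq1$.
\item If $\bc$ is generic, every graded composition factor of $M(\blambda)$ is a shift of $L(\blambda)$.
\end{enumerate}
\end{prop}

We deduce it from the two lemmas announced in the introduction.

\begin{lem}\label{lem:comm}
For any $K$ and $\bc$, the algebra $e\Hbc e$ is commutative.
\end{lem}

\begin{proof}
By (F1), $\gr(e\Hbc e)$ is the domain $B=K[\frh\oplus\frh^*]^W$, which is integral over its subalgebra $A=K[\frh]^W\otimes K[\frh^*]^W$. Write $|u|$ for the filtration degree of $u$.

Suppose that $a\in e\Hbc e$ is not central. As $u$ runs over the elements of $e\Hbc e$ with $[a,u]\neq0$, the integers $|[a,u]|-|u|$ are bounded above by $|a|$. Let $d$ be their maximum. Then $[a,-]$ induces a nonzero derivation $\partial$ of $B$ of degree $d$, and $\partial(A)=0$ by (F2).

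Given $f\in B$, choose a nonzero polynomial $P\in A[T]$ of least degree with $P(f)=0$. Then $P'(f)\neq0$, because the characteristic is zero, and
\[
0=\partial\bigl(P(f)\bigr)=P'(f)\,\partial(f)\;.
\]
Hence $\partial(f)=0$ for all $f$, a contradiction.
\end{proof}

\begin{lem}\label{lem:trace}
Let $N$ be a finite-dimensional $\sfH$-module and $\chi$ its character as a $W$-module. Then $\chi(v)=0$ for all $v\neq1$ in $W$. In particular, $\dim eN=\dim N/|W|$.
\end{lem}

\begin{proof}
Suppose that $w\in W$ fixes $y\in\frh$. Then $w\cdot[y,x_i]=[y,w\cdot x_i]$ is a commutator in $\sfH$, so it has trace zero on $N$. Expand it by \eqref{eq:rel}. The values of $\chi$ are complex numbers and the parameters are independent indeterminates, so each conjugacy class $\mathcal{C}$ of reflections contributes zero separately:
\begin{equation}\label{eq:trace}
\sum_{s\in\mathcal{C}}\langle y,x_i-s(x_i)\rangle\,\chi(ws)=0\;.
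\end{equation}
We apply this to an untwisted cycle $I$ of $w$, an index $i\in I$, and the $w$-fixed vector $y=y_i+w(y_i)+\dots+w^{|I|-1}(y_i)$. Note that $\langle y,x_i\rangle=1$.

\emph{Case 1: $v$ has a twisted cycle $I$.} Choose $i\in I$ and write $v=wg_i^k$, where $0<k<\ell$ is chosen so that $I$ is untwisted for $w$. For the class of $g_i^k$, equation \eqref{eq:trace} reads $(1-\zeta^k)\chi(v)=0$.

\emph{Case 2: $v$ has no twisted cycle.} After conjugating, $v\in\frS_n$. Suppose that $\chi$ does not vanish on $\frS_n\setminus\{1\}$. Among the permutations with $\chi(v)\neq0$, choose one with a cycle of the greatest possible length $m\geq2$. Delete one index from this cycle, turning it into a fixed point. Let $w\in\frS_n$ be the result, let $I$ be the remaining cycle of length $m-1$, and choose $i\in I$. Now $y=\sum_{j\in I}y_j$, and \eqref{eq:trace} for the class of the transpositions reads
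\[
\sum_{j\in I\setminus\{i\}}\ \sum_{k=1}^{\ell-1}(1-\zeta^k)\,\chi\bigl(ws_{ij}^{(k)}\bigr)
+\sum_{j\notin I}\ \sum_{k=0}^{\ell-1}\chi\bigl(ws_{ij}^{(k)}\bigr)=0\;.
\]
In the first sum, $s_{ij}^{(k)}$ splits $I$ into two cycles with entry products $\zeta^{k}$ and $\zeta^{-k}$. These terms vanish by Case 1. In the second sum, $s_{ij}^{(k)}$ joins $I$ and the cycle of $j$ into one untwisted cycle. If $w$ moves $j$, the new cycle is longer than $m$, and the term vanishes by the choice of $m$. If $w$ fixes $j$, then $ws_{ij}^{(k)}$ is conjugate to $v$. The deleted index is such a $j$. So a positive multiple of $\chi(v)$ is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
(i) Let $L=L(\blambda)$. Any nonzero $u\in eL$ satisfies $e\Hbc e\cdot u=e\Hbc\cdot u=eL$. So $eL$ is zero or a finite-dimensional simple module over $e\Hbc e$, and the latter is a commutative $\bbC$-algebra by Lemma~\ref{lem:comm}.

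(ii) By Lemma~\ref{lem:trace}, no simple $\rH$-module is killed by $e$. Hence $\rH e\rH=\rH$, and $\rH$ is Morita equivalent to $e\rH e$. This finite-dimensional algebra is commutative by Lemma~\ref{lem:comm}, so it is a product of local rings. Thus each block of $\rH$ has a single simple module. By Definition~\ref{defn:generic}, the same holds for $\rHbc$. Since $M(\blambda)$ has simple head $L(\blambda)$, it belongs to the block of $L(\blambda)$, and the claim follows.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $\bc$ be generic and let $\blambda$ be an $\ell$-multipartition of $n$. For any choice of $\ell$-core, the specialization $H_{\blambda}(t,t^{-1})$ is defined, and
\[
[L(\blambda)]=t^{b(\blambda^*)}\,\frac{S\cdot[\blambda]}{m_{\blambda}(t)}=t^{b(\blambda^*)}\,H_{\blambda}(t,t^{-1})\;.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:key}(ii), $[M(\blambda)]=p(t)\,[L(\blambda)]$ for a Laurent polynomial $p$. Both modules have lowest component $\blambda$ in degree zero, so $p\in\bbN[t]$ and $p(0)=1$. By \eqref{eq:S},
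\[
[L(\blambda)]=a(t)\,S\cdot[\blambda]\;,\qquad\text{where } a(t)=p(t)^{-1}\prod_{k=1}^n(1-t^{k\ell})\;.
\]
The Poincar\'e polynomial of $eL(\blambda)$ is therefore $a(t)\,m_{\blambda}(t)$. Since $a(0)=1$, it is nonzero and its lowest term has degree $b(\blambda^*)$. By Proposition~\ref{prop:key}(i) it equals $t^{b(\blambda^*)}$. This gives the first equality.

For the second, let $r\geq0$ be minimal such that no coefficient of $(1-qt)^rH_{\blambda}(q,t)$ has a pole along $qt=1$. Let $F$ be obtained from this product by the substitution $(q,t)\mapsto(t,t^{-1})$. Then $F\neq0$, by Definition~\ref{defn:H}(iii) if $r=0$ and by minimality if $r>0$.

The substitution sends both $E(q)$ and $E(t^{-1})$ to $E(t)$. By Definition~\ref{defn:H}(i) and (ii), $E(t)\cdot F$ involves only those $[\bmu]$ with $\blambda\preceq\bmu\preceq\blambda$. By \eqref{eq:S}, $F$ is then a nonzero $\bbQ(t)$-multiple of $S\cdot[\blambda]$, and so $\langle F,\one\rangle\neq0$. But $\langle F,\one\rangle$ is the specialization of $(1-qt)^r$, by Definition~\ref{defn:H}(iii). Hence $r=0$ and $\langle F,\one\rangle=1$. This means that $H_{\blambda}(t,t^{-1})=F=S\cdot[\blambda]/m_{\blambda}(t)$.
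\end{proof}

\begin{rem}\label{rem:product}
The product formula of \cite{MT} can be read off from the theorem. Put $Z^{(j)}=\sum_{i=0}^{\ell-1}t^iX^{(j+i)}$, with superscripts taken modulo $\ell$. Then $Z^{(j)}/(1-t^\ell)$ records the graded $C_\ell$-character of the one-variable polynomial ring tensored with the character $g\mapsto\zeta^j$. The induced description of $\blambda$ and the formalism of \cite[Ch.~I, Apps.~A and B]{Mac} give
\[
\ch\bigl(S\cdot[\blambda]\bigr)=\prod_{j}s_{\lambda^{(j)}}\!\left[\frac{Z^{(j)}}{1-t^\ell}\right].
\]
We obtain $m_{\blambda}(t)$ by setting $X^{(0)}=1$ and the other $X^{(i)}=0$. The hook formula \cite[I.3, Ex.~2]{Mac}, with $h(\square)$ the hook length, now yields
\[
\ch L(\blambda)=\prod_{j}\Biggl(\,\prod_{\square\in\lambda^{(j)}}\bigl(1-t^{\ell h(\square)}\bigr)\Biggr)\,s_{\lambda^{(j)}}\!\left[\frac{Z^{(j)}}{1-t^\ell}\right].
\]
\end{rem}

\subsection{An example in type $B_2$}

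Take $\ell=n=2$ and $\blambda=((1),(1))$. Write $\rho$ for the character of this two-dimensional representation, and $\Sigma=1+\varepsilon_1+\varepsilon_2+\varepsilon_1\varepsilon_2$ for the sum of the linear characters, where $\varepsilon_1\varepsilon_2$ is the determinant. The coinvariant algebra has character $1+(t+t^3)\rho+t^2(\varepsilon_1+\varepsilon_2)+t^4\varepsilon_1\varepsilon_2$. Since $\rho^2=\Sigma$ and $\varepsilon_i\rho=\rho$,
\[
[M(\blambda)]=(1+t^2)^2\rho+(t+t^3)\,\Sigma\;.
\]
The trivial character has multiplicity $t+t^3$, and only the lowest copy survives in $L(\blambda)$. So $p(t)=1+t^2$, and
\[
[L(\blambda)]=(1+t^2)\rho+t\,\Sigma\;,\qquad H_{\blambda}(t,t^{-1})=(t^{-1}+t)\rho+\Sigma\;,
\]
in agreement with the table in \cite{MT}. Multiplying the second expression by $E(t)=1-t\rho+t^2\varepsilon_1\varepsilon_2$ gives $t^{-1}(1-t^2)^2\rho$, as Haiman's conditions require.

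\end{document}
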